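\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=3.4cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prf}{Proof}

\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Int}{int}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of the classification of isotopy-invariant topological measures on surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zapolsky showed that the isotopy-invariant topological measures on a closed orientable surface of genus at least two form a convex set affinely homeomorphic to the set of additive functions on isotopy classes of normal subsurfaces. We give a short proof of this theorem. The topological measure of an open set is obtained from the additive function as a single supremum, over those subsurfaces of the open set whose components carry non-abelian subgroups of the surface group. This replaces the normalization of arbitrary subsurfaces on which the original proof rests.
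\end{abstract}

\section{Introduction and results}

Our aim is to give a simpler proof of Zapolsky's classification \cite{Z} of the topological measures on a surface of higher genus which are invariant under isotopies.

Topological measures were introduced by Aarnes \cite{Aa1} in order to represent quasi-states. Constructions were given by Aarnes \cite{Aa2} for a class of spaces containing the sphere, and by Grubb \cite{G} and Knudsen \cite{K} for the torus. In higher genus an example comes from the work of Py \cite{P} and Rosenberg \cite{R}. In \cite{Z} this example is placed in a large family, by means of the theorem which we now recall.

Throughout, \(\Sigma\) is a closed connected orientable surface of genus at least two. The word \emph{submanifold} refers to a smooth compact two-dimensional submanifold of \(\Sigma\), which may have boundary and may be disconnected or empty. It is \emph{normal} if none of its boundary curves is contractible and no two of them are homotopic. Let \(\cN\) be the set of isotopy classes \([V]\) of normal submanifolds \(V\). For disjoint normal \(V,V'\), the \emph{sum} \(V+V'\) is the union of \(V\), \(V'\) and all annuli having one boundary curve in \(\partial V\) and the other in \(\partial V'\). It is again normal, and one writes \([V]+[V']=[V+V']\). A function \(\nu\colon\cN\to[0,1]\) is \emph{additive} if \(\nu([\Sigma])=1\) and
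\begin{equation}\label{additive}
\nu([V+V'])=\nu([V])+\nu([V'])\quad\text{for all disjoint normal }V,V'.
\end{equation}
The additive functions form a closed convex subset \(\cF\) of the compact product space \([0,1]^{\cN}\). Let \(\cT\) be the convex set of isotopy-invariant topological measures on \(\Sigma\), with the weak topology. For \(\tau\in\cT\) put \(\nu_\tau([V]):=\tau(V)\).

\begin{thm}[Zapolsky]\label{main}
The assignment \(\tau\mapsto\nu_\tau\) defines an affine homeomorphism \(\cT\to\cF\).
\end{thm}

The difficulty is to construct the inverse. In \cite{Z}, which contains the only earlier proof known to us,\footnote{Comparisons with \cite{Z} refer to the arXiv version.} every submanifold \(W\) is given a class \(\Phi(W)\in\cN\). This is done by eliminating first disks and then annuli, from \(W\) as well as from its complement. Each stage is shown, by an analysis of the possible nestings, to respect disjoint unions, inclusions and complements. Monotonicity of the resulting measure and continuity of the inverse then use a subtraction, a partial order and a complexity function on \(\cN\).

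We work only with submanifolds from which nothing has to be removed. Call \(W\) \emph{thick} if the fundamental group of each of its components has non-abelian image in \(\pi_1(\Sigma)\). Let \(\wh W\) be the union of \(W\) with all disks and annuli whose boundary lies in \(\partial W\). For thick \(W\) these disks and annuli are pairwise disjoint, so there is no nesting to analyze, and \(\wh W\) is normal.

\begin{thm}\label{formula}
The topological measure \(\tau_\nu\) corresponding to \(\nu\in\cF\) is given on open sets by
\begin{equation}\label{sup}
\tau_\nu(U)=\sup\{\nu([\wh W])\,|\,W\subset U,\ W\text{ thick}\}\,.
\end{equation}
\end{thm}

The right-hand side is visibly monotone in \(U\), invariant under isotopies, and lower semicontinuous in \(\nu\). The last property is exactly the continuity of the inverse map. To see that \eqref{sup} defines a topological measure we need two geometric facts: the operation \(W\mapsto\wh W\) turns disjoint unions into sums, and any finite system of disjoint curves is missed by some thick \(W\) with \(\wh W=\Sigma\). The behavior of \(\wh W\) under inclusions is never needed. The values on arbitrary submanifolds come out at the end:

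\begin{coroll}\label{values}
If \(X\) is a submanifold and \(W\) is the union of its thick components, then \(\tau_\nu(X)=\nu([\wh W])\). Moreover, \(\tau_\nu\) is simple, that is \(\{0,1\}\)-valued, if and only if \(\nu\) is.
\end{coroll}

Several ingredients are borrowed. The idea that disks and annuli are negligible, together with the doubling argument of Lemma \ref{null}, comes from \cite{Z}. Passing from compact to open sets by a supremum is a classical device of measure theory. In the present subject it appears as the positive variation of a set function, see Butler \cite[Section 2]{Bt}, and the formal part of the proof of Proposition \ref{construction} follows that pattern. The only results we use without proof are the classification of surfaces, basic differential topology, and the classical facts in Lemma \ref{classical}. The examples of additive functions constructed in \cite{Z} are not treated here.

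Section \ref{sec_tm} recalls topological measures. In section \ref{sec_filling} we study the operation \(W\mapsto\wh W\). Section \ref{sec_proof} contains the proofs of the results above, and section \ref{sec_exist} supplies the thick submanifolds which miss a given system of curves.

\section{Topological measures on surfaces}\label{sec_tm}

We write \(A^c\) for the complement of \(A\) in \(\Sigma\), \(\Int A\) for its interior, and \(\uplus\) for disjoint union.

\subsection{Topological measures}

Below, \(K,K'\) always denote compact subsets of \(\Sigma\) and \(U,U'\) open ones. A \emph{topological measure} is a \([0,1]\)-valued function \(\tau\), defined on the sets which are open or compact, such that
\begin{enumerate}
\item \(\tau(\Sigma)=1\);
\item \(\tau(K)+\tau(K^c)=1\);
\item \(\tau(K)\leq\tau(K')\) whenever \(K\subset K'\);
\item \(\tau(K\uplus K')=\tau(K)+\tau(K')\);
\item \(\tau(U)=\sup\{\tau(K)\,|\,K\subset U\}\).
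\end{enumerate}
In the presence of (ii), passing to complements shows that (v) is equivalent to
\begin{equation}\label{outer}
\tau(K)=\inf\{\tau(U)\,|\,U\supset K\}\,.
\end{equation}
The \emph{weak topology} is the coarsest one for which all the functions \(\tau\mapsto\tau(U)\) are lower semicontinuous. Thus \(\tau_j\to\tau\) means that \(\liminf_j\tau_j(U)\geq\tau(U)\) for every \(U\).

\begin{rem}\label{domination}
If two topological measures satisfy \(\tau\leq\sigma\) on open sets, they are equal. Indeed, \(\tau\geq\sigma\) on compact sets by (ii), hence on open sets by (v).
\end{rem}

\subsection{Submanifolds and isotopies}

Curves, disks and annuli are smoothly embedded copies of \(S^1\), of the closed disk and of \(S^1\times[0,1]\). Homotopy of curves is free and disregards orientation. For a submanifold \(W\) we put \(W^i:=\Sigma-\Int W\), which is a submanifold with the same boundary. An isotopy is a smooth path of diffeomorphisms of \(\Sigma\) starting at the identity, and \(\cT\) consists of the topological measures preserved by all diffeomorphisms on such paths.

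\begin{lemma}\label{null}
Every \(\tau\in\cT\) vanishes on disks and annuli.
\end{lemma}

\begin{prf}
Let \(G\) be a disk or an annulus. Shrinking \(G\) towards two different interior points, or towards two disjoint core circles, gives two disjoint isotopic copies of \(G\) inside \(G\). Hence \(2\tau(G)\leq\tau(G)\). \qed
\end{prf}

\section{Filling}\label{sec_filling}

\subsection{Topology of surfaces}

We need three classical facts. For the first two see \cite{L}. The third is a consequence of van Kampen's theorem, see for instance \cite{PR}.

\begin{lemma}\label{classical}
\begin{enumerate}
\item Every contractible curve in \(\Sigma\) bounds a disk.
\item Any two disjoint, homotopic, non-contractible curves in \(\Sigma\) together bound an annulus.
\item If a connected submanifold \(S\) has no contractible boundary curve, then \(\pi_1(S)\to\pi_1(\Sigma)\) is injective. \qed
\end{enumerate}
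\end{lemma}

As \(\Sigma\) is not a sphere, the disk in (i) is unique. A curve inside a disk bounds a smaller disk there, so two disks with disjoint boundaries are either disjoint or nested.

\subsection{Thick submanifolds}

\begin{defin}
A submanifold \(W\) is \emph{thick} if \(\pi_1(S)\to\pi_1(\Sigma)\) has non-abelian image for every component \(S\) of \(W\). In particular \(\varnothing\) is thick. A \emph{gap} of a submanifold \(W\) is a disk or an annulus \(G\subset\Sigma\) with \(\partial G\subset\partial W\). The \emph{filling} \(\wh W\) is the union of \(W\) and all its gaps.
\end{defin}

\begin{rem}\label{dichotomy}
The compact connected orientable surfaces with abelian fundamental group are the sphere, the torus, the disk and the annulus, and the first two do not embed in \(\Sigma\). So by Lemma \ref{classical}(iii), a connected submanifold without contractible boundary curves is either thick or an annulus.

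A normal submanifold \(V\) has no gaps, directly from the definition. In particular none of its components is an annulus. Thus \(V\) is thick and \(\wh V=V\). For disjoint normal \(V,V'\), every gap of \(V\uplus V'\) is an annulus joining \(\partial V\) to \(\partial V'\), whence \(V+V'=\wh{V\uplus V'}\).
\end{rem}

\begin{lemma}\label{gaps}
Let \(W\) be thick. Then every gap of \(W\) is a component of \(W^i\), and \(\wh W\) is a normal submanifold. Its boundary consists of the curves of \(\partial W\) which lie on no gap.
\end{lemma}

\begin{prf}
Let \(G\) be a gap and \(S\) a component of \(W\). The connected set \(\Int S\) misses \(\partial G\), so if it met \(G\) we would have \(S\subset G\). This is impossible because \(\pi_1(G)\) is abelian. Therefore \(G\subset W^i\). Since \(\partial G\subset\partial W^i\), the set \(G\) is open and closed in \(W^i\), so it is a component.

It follows that \(\wh W\) is a submanifold with the stated boundary. By Lemma \ref{classical}(i),(ii), a curve of \(\partial W\) which is contractible, or homotopic to another curve of \(\partial W\), lies on a gap. Hence \(\wh W\) is normal. \qed
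\end{prf}

In particular, the sum of two disjoint normal submanifolds is normal. Here are the two geometric facts announced in the introduction.

\begin{prop}\label{sum}
If \(W,W'\) are thick and disjoint, then \(\wh W,\wh{W'}\) are disjoint and \(\wh{W\uplus W'}=\wh W+\wh{W'}\).
\end{prop}

\begin{prf}
A gap of \(W\uplus W'\) is of exactly one of three kinds: a gap of \(W\), a gap of \(W'\), or an annulus joining \(\partial W\) to \(\partial W'\). By Lemma \ref{gaps} applied to \(W\uplus W'\), all these gaps are pairwise disjoint, and each meets \(W\uplus W'\) only in its own boundary. Adding the gaps of the first two kinds therefore produces disjoint sets \(\wh W\) and \(\wh{W'}\). The boundary curves of a gap of the third kind lie on no other gap, so they remain in \(\partial\wh W\) and \(\partial\wh{W'}\). As \(\partial\wh W\subset\partial W\) and \(\partial\wh{W'}\subset\partial W'\), the gaps of the third kind are precisely the annuli added in forming \(\wh W+\wh{W'}\). \qed
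\end{prf}

\begin{prop}\label{avoid}
If \(C\subset\Sigma\) is a finite union of disjoint curves, there is a thick \(W\) with \(W\cap C=\varnothing\) and \(\wh W=\Sigma\).
\end{prop}

The construction is given in section \ref{sec_exist}.

\subsection{Additive functions}

Let \(\nu\in\cF\). Taking \(V=V'=\varnothing\) in \eqref{additive} gives \(\nu([\varnothing])=0\). If \(V\) is normal, then deleting a collar of the boundary from \(V^i\) gives an isotopic submanifold \(V'\), disjoint from \(V\), with \(V+V'=\Sigma\). Hence
\begin{equation}\label{complement}
\nu([V])+\nu([V^i])=1\,.
\end{equation}

\begin{rem}
We use additivity only in the form \eqref{additive}. For completeness we recall from \cite{Z} why \([V+V']\) depends only on \([V]\) and \([V']\), which justifies the notation \([V]+[V']\). The oriented boundary of \(V+V'\) consists of the curves of \(\partial V\uplus\partial V'\) which are homotopic to no other curve of that system. Two systems of disjoint, non-contractible, pairwise non-homotopic curves which are homotopic curve by curve, respecting orientations, are isotopic as oriented systems (see \cite{Bs}). So the sums formed from two choices of representatives have, after an isotopy, the same oriented boundary. If this boundary is nonempty, it determines the submanifold. If it is empty, the sum is \(\Sigma\) unless \(V=V'=\varnothing\).
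\end{rem}

\section{Topological measures and additive functions}\label{sec_proof}

\subsection{From topological measures to additive functions}

\begin{prop}\label{restriction}
Let \(\tau\in\cT\). Then \(\tau(W)=\tau(\wh W)\) for every thick \(W\), and \(\nu_\tau\) is additive.
\end{prop}

\begin{prf}
A compact \(K\subset W^c\) is the disjoint union of its intersections with the finitely many components of \(W^i\), and these intersections are compact. Those lying in gaps have measure zero by Lemma \ref{null}. Discarding them leaves a compact subset of \((\wh W)^c\) with the same measure as \(K\). Since \((\wh W)^c\subset W^c\), axiom (v) gives \(\tau(W^c)=\tau((\wh W)^c)\), and so \(\tau(W)=\tau(\wh W)\).

For disjoint normal \(V,V'\), take \(W=V\uplus V'\). By Remark \ref{dichotomy} we obtain \(\tau(V+V')=\tau(V)+\tau(V')\). Finally \(\nu_\tau([\Sigma])=1\). \qed
\end{prf}

\subsection{From additive functions to topological measures}

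Given \(\nu\in\cF\), define \(\tau_\nu\) on open sets by \eqref{sup}, and on compact sets by \(\tau_\nu(K):=1-\tau_\nu(K^c)\). The only sets to which both rules apply are \(\varnothing\) and \(\Sigma\), and both rules give them the values \(0\) and \(1\), respectively.

\begin{prop}\label{construction}
The function \(\tau_\nu\) belongs to \(\cT\), and its additive function is \(\nu\).
\end{prop}

\begin{prf}
Write \(\tau=\tau_\nu\), and \(m(W)=\nu([\wh W])\) for thick \(W\). By Proposition \ref{sum}, disjoint thick \(W,W'\) satisfy
\[m(W)+m(W')=m(W\uplus W')\leq1\,.\]
Taking the supremum over \(W'\subset W^c\), we get
\begin{equation}\label{bound}
\tau(W^c)\leq1-m(W)\,.
\end{equation}
Also, the thick submanifolds of \(U\uplus U'\) are exactly the sets \(W\uplus W'\) with \(W\subset U\) and \(W'\subset U'\) thick. Hence
\begin{equation}\label{open_add}
\tau(U\uplus U')=\tau(U)+\tau(U')\,.
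\end{equation}

The main point is \eqref{outer}. Let \(K\subset U\). Choose a smooth function \(f\) equal to \(0\) on \(K\) and to \(1\) on \(U^c\), and a regular value \(c\in(0,1)\). Proposition \ref{avoid} provides a thick \(W\) missing \(f^{-1}(c)\), with \(m(W)=1\). It splits into the thick submanifolds \(W_-=W\cap\{f<c\}\subset U\) and \(W_+=W\cap\{f>c\}\subset K^c\). Therefore
\[1=m(W_-)+m(W_+)\leq\tau(U)+\tau(K^c)\,,\]
that is, \(\tau(K)\leq\tau(U)\). In the other direction, for every thick \(W\subset K^c\) the set \(W^c\) is an open neighborhood of \(K\), so by \eqref{bound}
\[\inf_{U\supset K}\tau(U)\leq1-\sup_{W\subset K^c}m(W)=\tau(K)\,.\]
This proves \eqref{outer}.

Axioms (i)--(iii) hold by construction, and (v) follows from \eqref{outer}. If \(K,K'\) are disjoint, then any open neighborhoods of \(K\) and of \(K'\) can be shrunk to disjoint ones, and any open neighborhood of \(K\uplus K'\) contains such a disjoint pair. As \(\tau\) is monotone on open sets, (iv) follows from \eqref{outer} and \eqref{open_add}. Diffeomorphisms preserve thickness and commute with filling, so \(\tau\) is isotopy-invariant.

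For normal \(V\) we have \(\wh V=V\), so \eqref{bound} reads \(\nu_\tau([V])\geq\nu([V])\). The same holds for \(V^i\). Both \(\nu\) and \(\nu_\tau\) satisfy \eqref{complement}, the latter by Proposition \ref{restriction}, so these inequalities are equalities. \qed
\end{prf}

\subsection{Proofs of the main results}

\begin{prf}[of Theorems \ref{main} and \ref{formula}]
By Propositions \ref{restriction} and \ref{construction}, \(\tau\mapsto\nu_\tau\) maps \(\cT\) to \(\cF\) and has the right inverse \(\nu\mapsto\tau_\nu\). It is clearly affine. Let \(\sigma\in\cT\) and \(\nu=\nu_\sigma\). For thick \(W\subset U\), Proposition \ref{restriction} gives
\[\nu([\wh W])=\sigma(\wh W)=\sigma(W)\leq\sigma(U)\,.\]
Thus \(\tau_\nu\leq\sigma\) on open sets, and \(\tau_\nu=\sigma\) by Remark \ref{domination}. So the two maps are mutually inverse.

For normal \(V\), the function \(\tau\mapsto\nu_\tau([V])\) equals \(1-\tau(V^c)\), and by \eqref{complement} it also equals \(\tau((V^i)^c)\). It is therefore both upper and lower semicontinuous, so \(\tau\mapsto\nu_\tau\) is continuous. For open \(U\), the function \(\nu\mapsto\tau_\nu(U)\) is a supremum of continuous functions by \eqref{sup}, hence lower semicontinuous. So \(\nu\mapsto\tau_\nu\) is continuous as well. \qed
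\end{prf}

\begin{prf}[of Corollary \ref{values}]
Let \(S\) be a component of \(X\) which is not thick, and let \(U\) be an open neighborhood which deformation retracts to \(S\). The image of \(\pi_1(U)\) in \(\pi_1(\Sigma)\) is abelian, so \(U\) contains no nonempty thick submanifold, and \(\tau_\nu(S)\leq\tau_\nu(U)=0\). Hence \(\tau_\nu(X)=\tau_\nu(W)=\tau_\nu(\wh W)=\nu([\wh W])\). If \(\nu\) is simple, so is \(\tau_\nu\) by \eqref{sup}. The converse holds because \(\nu([V])=\tau_\nu(V)\). \qed
\end{prf}

\section{Proof of existence of thick submanifolds missing given curves}\label{sec_exist}

We cut \(\Sigma\) along the non-contractible curves, keep the thick pieces, and make holes in them around the contractible curves.

\begin{prf}[of Proposition \ref{avoid}]
The disks bounded by the contractible curves of \(C\) are pairwise disjoint or nested, and they miss the non-contractible curves of \(C\). Enlarge the maximal disks slightly, and thicken each non-contractible curve to a narrow annulus. We obtain a disjoint union of disks \(D\) and a disjoint union of annuli \(A\), with
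\[D\cap A=\varnothing\qquad\text{and}\qquad C\subset\Int D\cup\Int A\,.\]

No curve of \(\partial A\) is contractible, so by Remark \ref{dichotomy} each component of \(A^i\) is thick or an annulus. Let \(S\) be the union of the thick ones. Every component of \(S^i\) is then a chain of annuli glued end to end. Such a chain cannot close up, since it would then be all of \(\Sigma\), while \(\chi(\Sigma)\neq0\). Hence the components of \(S^i\) are annuli.

Each disk of \(D\) misses \(\partial S\subset\partial A\), so it lies in \(\Int S\) or in \(S^c\). Thus \(W:=S-\Int D\) is a submanifold, and it misses \(C\). Removing the interiors of finitely many disjoint disks from the interior of a connected surface leaves a connected surface whose fundamental group surjects onto the original one. So \(W\) is thick. The components of \(W^i\) are the annuli of \(S^i\) and the disks of \(D\) lying in \(S\). All of them are gaps of \(W\), and therefore \(\wh W=\Sigma\). \qed
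\end{prf}

\end{document}
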